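\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innernamed}{Theorem}
\newenvironment{namedthm}[1]{\renewcommand\theinnernamed{#1}\innernamed}{\endinnernamed}

\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Pri}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{On geometric progressions which avoid the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every real $\alpha>1$ we show that there is a $\xi>0$ such that $\fl{\xi\alpha^n}$ is composite for all $n\ge0$, and that the set of such $\xi$ has Hausdorff dimension $1$. We also show that the $\alpha$ for which $\fl{\alpha^n}$ is eventually composite form a set of dimension $1$ in every subinterval of $(1,\infty)$, and we find the critical growth exponent for the same question about general sequences. The proofs combine an intersection criterion of Peres--Schlag type with an iterated variance estimate for Selberg's sieve.
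\end{abstract}

\section{Introduction}

Let $\alpha>1$ and $\xi>0$, and let $\Pri$ be the set of primes. A random integer of size $\xi\alpha^n$ is prime with probability about $1/(n\log\alpha)$. These probabilities have divergent sum, so one expects the sequence $\fl{\xi\alpha^n}$ to contain infinitely many primes. This paper concerns the exceptions. We define
$$\mathcal C_\alpha=\{\xi>0:\fl{\xi\alpha^n}\text{ is composite for all }n\ge0\}$$
and
$$\mathcal E=\{\alpha>1:\fl{\alpha^n}\text{ is composite for all sufficiently large }n\}.$$
We ask whether $\mathcal C_\alpha$ is nonempty for every $\alpha>1$, and how large $\mathcal E$ is in a given interval.

Little is known about individual sequences of this kind. Forman and Shapiro \cite{FS} proved that $\fl{(3/2)^n}$ and $\fl{(4/3)^n}$ are composite infinitely often. Dubickas and Novikas \cite{DN} obtained the same conclusion for every $\xi>0$ when $\alpha\in\{3/2,4/3,5/4\}$. Whiteman's conjecture that the two sequences of Forman and Shapiro contain infinitely many primes is open \cite[E19]{Guy}. Typical sequences are better understood. A theorem of R.~C.~Baker and Harman \cite{BH} implies that $\mathcal E$ has Lebesgue measure zero, and Harman \cite{Har} studied the prime values of $\fl{\xi a_n}$ for almost every $\xi$.

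Exceptions have been constructed in two ways. The first uses linear recurrences. Following an idea of Huxley, Alkauskas and Dubickas \cite{AD} found Pisot numbers of arbitrary degree in $\mathcal E$. Hahn, Ismailescu, Kim and Kim \cite{HIKK} recently gave further Pisot examples, and asked for explicit non-Pisot ones, in particular rational or transcendental. The second uses parity. Tijdeman's argument \cite{Tij} shows that if $\alpha>3$ then all the $\fl{\xi\alpha^n}$ can be made even, and similar nested intervals give uncountably many elements of $\mathcal E$ above $3$. Dubickas \cite{Dub} treated some further algebraic bases. Parity is not expected to work for small $\alpha$ in general. For $\alpha=3/2$ it would produce a $Z$-number in the sense of Mahler \cite{Mah}, and these are believed not to exist. To our knowledge it was not known whether $\mathcal C_{3/2}$ is nonempty.

Our first theorem answers the question about $\mathcal C_\alpha$ for every base. The progression can be kept far from the primes. Alternatively, the single prime $2$ in Mahler's problem can be replaced by a finite set of primes.

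\begin{namedthm}{A}\label{thm:A}
Let $\alpha>1$ and $\epsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item The set of $\xi>2$ such that
$$\dist(\xi\alpha^n,\Pri)>(n+1)^{1-\epsilon}\quad\text{for all }n\ge0$$
has Hausdorff dimension $1$. In particular $\hdim\mathcal C_\alpha=1$.
\item There is a constant $C$, depending only on $\epsilon$, such that the following holds with
$z=\exp\big(C(1+1/\log\alpha)^{1+\epsilon}\big)$.
The set of $\xi>z+1$ such that $\fl{\xi\alpha^n}$ has a prime factor at most $z$ for all $n\ge0$ has Hausdorff dimension at least $1-\epsilon$.
\end{enumerate}
\end{namedthm}

Thus for $\alpha=3/2$ no choice of $\xi$ avoids the composite numbers, while a set of $\xi$ of full dimension avoids the primes. Our second theorem treats $\xi=1$.

\begin{namedthm}{B}\label{thm:B}
Let $J\subset(1,\infty)$ be an interval of positive length and let $\epsilon\in(0,1)$.
\begin{enumerate}[(a)]
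\item The set of $\alpha\in J$ such that $\dist(\alpha^n,\Pri)>n^{1-\epsilon}$ for all large $n$ has Hausdorff dimension $1$. In particular $\hdim(\mathcal E\cap J)=1$.
\item There is a $z$ such that the set of $\alpha\in J$ for which $\fl{\alpha^n}$ has a prime factor at most $z$ for all large $n$ has Hausdorff dimension at least $1-\epsilon$.
\end{enumerate}
\end{namedthm}

So the null set $\mathcal E$ has full dimension everywhere, and its transcendental elements are dense in $(1,\infty)$. We do not obtain an example in closed form, and we leave open whether $\mathcal E$ contains a rational number which is not an integer.

The method does not need exponential growth. Our last theorem finds the exponent at which its conclusion stops holding for all sequences.

\begin{namedthm}{C}\label{thm:C}
For a sequence of positive reals $a_n\to\infty$, let $N(m)=\#\{n:2^{m-1}<a_n\le2^m\}$.
\begin{enumerate}[(a)]
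\item Suppose that $N(m)\le m^{1-\epsilon}$ for some $\epsilon\in(0,1)$ and all large $m$. Then the set of $\xi$ such that $\fl{\xi a_n}$ is composite for all large $n$ has Hausdorff dimension $1$ in every open subinterval of $(0,\infty)$.
\item There is a sequence with $N(m)=4m$ for all $m\ge1$ such that, for every $\xi>0$, the integer $\fl{\xi a_n}$ is prime for infinitely many $n$.
\end{enumerate}
\end{namedthm}

For example, part (a) applies to $a_n=\exp(n^\gamma)$ whenever $\gamma>1/2$.

Section \ref{sec:prelim} contains the intersection criterion and the sieve estimates. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

We write $|X|$ for the Lebesgue measure of $X\subset\mathbb R$, $\omega(d)$ for the number of distinct prime factors of $d$, and $[d,e]$ for the least common multiple of $d$ and $e$.

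\subsection{A sufficient condition for a large intersection}

A \emph{dyadic interval of level} $m\ge0$ is an interval $[i2^{-m},(i+1)2^{-m}]$ with $i\in\mathbb Z$. Let $1\le k\le m$ be integers. We call $Y\subset\mathbb R$ \emph{$(\delta,k)$-sparse at level $m$} if, in each dyadic interval of level $m-k$, at most $\delta2^k$ of the dyadic subintervals of level $m$ meet $Y$.

The induction in the next proof is that of Peres and Schlag \cite{P-S}. Bugeaud and Moshchevitin \cite{BM} applied their method to the powers $\alpha^n$, and related dimension estimates were given by Badziahin and Velani \cite{BV}.

\begin{proposition}\label{prop:intersection}
Let $J$ be a dyadic interval and let $s\in(0,1)$. Let $\eta_1,\eta_2,\ldots\in(0,s/4]$ satisfy
\begin{equation}\label{eq:doubling}
\eta_i\le2\eta_m\quad\text{whenever }m/2\le i\le m.
\end{equation}
Let $m_0$ be an integer greater than twice the level of $J$. Suppose that for each $m\ge m_0$ the set $Y_m$ is a finite union of sets $Y_{m,j}$, where $Y_{m,j}$ is $(\delta_{m,j},k_{m,j})$-sparse at level $m$, $k_{m,j}\le m/2$, and
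\begin{equation}\label{eq:criterion}
\sum_j\delta_{m,j}\exp(4\eta_mk_{m,j})\le\eta_m/2.
\end{equation}
Then the set $G=J\setminus\bigcup_{m\ge m_0}Y_m$ has $\hdim G\ge1-s$.
\end{proposition}

\begin{proof}
Iterating \eqref{eq:doubling} gives $\eta_m\ge\eta_1/(2m)$. Since $\log2>1/2$, we can therefore choose $0<\kappa<2^{-m_0}$ such that
\begin{equation}\label{eq:kappa}
3\kappa2^{-sm}\le\tfrac12\eta_me^{-sm/2}|J|\quad\text{for all }m\ge1.
\end{equation}
Suppose that $G$ is empty or has dimension less than $1-s$. Then $G$ is covered by a countable family of dyadic intervals $U$ with $\sum|U|^{1-s}<\kappa$. All of these have level at least $m_0$. Let $Z_m$ be the union of those of level $m$. There are at most $\kappa2^{(1-s)m}$ of them, so the dyadic intervals of level $m$ which meet $Z_m$ have total length at most $3\kappa2^{-sm}$.

Put $E_m=J$ for $0\le m<m_0$. For $m\ge m_0$, let $E_m$ be the union of the dyadic intervals of level $m$ which lie in $E_{m-1}$ and do not meet $Y_m\cup Z_m$. We claim that
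\begin{equation}\label{eq:survive}
|E_m|\ge(1-\eta_m)|E_{m-1}|\quad\text{for all }m\ge1.
\end{equation}
This is clear for $m<m_0$. Let $m\ge m_0$ and assume the claim for smaller indices. We use the inequality $1-\eta\ge e^{-2\eta}$, which holds for $0\le\eta\le1/4$.

Fix $j$ and write $k=k_{m,j}$. Since $m-k\ge m/2$ exceeds the level of $J$, the set $E_{m-k}$ is a union of dyadic intervals of level $m-k$. It contains $E_{m-1}$. Hence the intervals removed from $E_{m-1}$ because they meet $Y_{m,j}$ have total length at most
$$\delta_{m,j}|E_{m-k}|\le\delta_{m,j}|E_{m-1}|\prod_{m-k<i<m}(1-\eta_i)^{-1}\le\delta_{m,j}e^{4\eta_mk}|E_{m-1}|.$$
By \eqref{eq:criterion}, the sum over $j$ is at most $\frac12\eta_m|E_{m-1}|$. The inductive hypothesis also gives $|E_{m-1}|\ge e^{-sm/2}|J|$. So by \eqref{eq:kappa} the intervals which meet $Z_m$ have total length at most $\frac12\eta_m|E_{m-1}|$. This proves \eqref{eq:survive}.

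The $E_m$ are therefore nested nonempty compact sets. A point common to all of them lies in $G$ and in none of the $Z_m$, which contradicts the choice of cover.
\end{proof}

\subsection{Sums over residue classes}

For a periodic function $F:\mathbb Z\to\mathbb R$, let $\E F$ be its mean over a period. For an integer $W\ge1$ put
$$A_WF(u)=\frac1W\sum_{i=0}^{W-1}F(u+i).$$
Given $D\ge3$ and $B\ge1$, let $\cF(D,B)$ be the class of functions which can be written as
$$F=\sum_{\substack{d\le D\\ d\text{ squarefree}}}\ \sum_{a\bmod d}c_{d,a}\mathbf 1_{a\bmod d},\qquad\text{where }c_{d,a}\in\mathbb R\text{ and }\sum_{a\bmod d}|c_{d,a}|\le B^{\omega(d)+1}.$$

We use the following standard form of Selberg's sieve \cite[Section 3.2]{MVbook}.

\begin{namedthm}{S}\label{thm:S}
Let $z\ge2$. There are real numbers $\lambda_d$, indexed by the squarefree $d\le z$, such that $\lambda_1=1$, $|\lambda_d|\le1$ and
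$$\sum_{d,e}\frac{\lambda_d\lambda_e}{[d,e]}\le\frac1{\log z}.$$
\end{namedthm}

A squarefree integer $d$ equals $[d_1,d_2]$ for exactly $3^{\omega(d)}$ pairs $(d_1,d_2)$. So the function
$$\nu_z(u)=\Big(\sum_{d\mid u,\ d\le z}\lambda_d\Big)^2$$
belongs to $\cF(z^2,3)$. It is nonnegative, it has $\E\nu_z\le1/\log z$, and it equals $1$ at every integer with no prime factor at most $z$.

The next lemma is what allows a variance estimate to be applied repeatedly.

\begin{lemma}\label{lem:closure}
If $F\in\cF(D,B)$ and $|\E F|\le1$, then $(A_WF-\E F)^2\in\cF(D^2,3(B+1)^2)$ for every $W\ge1$.
\end{lemma}

\begin{proof}
The class $\cF(D,B)$ is convex and invariant under translation, so it contains $A_WF$. Subtracting $\E F$ changes only the coefficient with $d=1$, and gives an element of $\cF(D,B+1)$. The intersection of a class modulo $d_1$ with a class modulo $d_2$ is empty or is a class modulo $[d_1,d_2]$. Hence the coefficients of the square which belong to a squarefree modulus $d\le D^2$ have absolute sum at most $3^{\omega(d)}(B+1)^{2\omega(d)+2}$.
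\end{proof}

Variance estimates for sifted integers in short intervals are classical; see Hausman and Shapiro \cite{HS} and Montgomery and Vaughan \cite{MV}. We need only a crude one, but we need it for the whole class.

\begin{lemma}\label{lem:variance}
There is a constant $C_B$, depending only on $B$, such that the following holds with $L=C_B(\log D)^{3B^2}$. For all $F\in\cF(D,B)$ and $W\ge1$,
\begin{enumerate}[(a)]
\item $\E(A_WF-\E F)^2\le L/W$,
\item $|A_WF(u)-\E F|\le DL/W$ for every $u\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Mertens' theorem we can choose $C_B$ so that $B^2\prod_{p\le D}(1+3B^2/p)\le L$.

Part (a): Let $g=\gcd(d,d')$. The covariance of $A_W\mathbf 1_{a\bmod d}$ and $A_W\mathbf 1_{a'\bmod d'}$ is
$$\frac1{W^2dd'}\sum_{i=0}^{W-1}\sum_{i'=0}^{W-1}\big(g\,\mathbf 1[a-i\equiv a'-i'\ (\mathrm{mod}\ g)]-1\big).$$
For each $i$, the number of $i'$ satisfying the congruence differs from $W/g$ by less than $1$. So the inner sum has modulus at most $g$, and the covariance has modulus at most $1/(W[d,d'])$. Summing over squarefree $d,d'\le D$ gives
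$$\E(A_WF-\E F)^2\le\frac{B^2}W\sum_{d,d'}\frac{B^{\omega(d)+\omega(d')}}{[d,d']}\le\frac{B^2}W\prod_{p\le D}\Big(1+\frac{2B+B^2}p\Big)\le\frac LW.$$

Part (b): We have $|A_W\mathbf 1_{a\bmod d}-1/d|\le1/W$ everywhere, so
$$|A_WF-\E F|\le\frac BW\sum_dB^{\omega(d)}\le\frac{BD}W\prod_{p\le D}\Big(1+\frac Bp\Big)\le\frac{DL}W.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Proof outline}

Let $\cR(T)$ be the set of integers with no prime factor at most $2^T$. It contains every prime greater than $2^T$, so it is enough to keep $\xi\alpha^n$ away from $\cR(T)$ for a suitable $T$, which may depend on $n$.

An upper bound sieve shows that $\cR(T)$ has density $O(1/k)$ in every interval of length $2^k$, for $k\le T$. This is not enough for Proposition \ref{prop:intersection}. About $1/\log_2\alpha$ values of $n$ contribute at each level, so \eqref{eq:criterion} would require $1/\log\alpha$ to be at most a constant multiple of $\eta ke^{-4\eta k}$. The last quantity is bounded, and the condition fails for small $\alpha$.

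We therefore split $\cR(T)$ into pieces. In most intervals of a length $W_0$, which is much smaller than $2^T$, the density is already $O(1/T)$. The exceptional intervals are detected by the square of the deviation of $A_{W_0}\nu_z$ from its mean, where $z=2^T$. By Lemma \ref{lem:closure} this square is again a sum over residue classes. So the exceptional intervals are themselves rare in most intervals of a greater length $W_1$, and we can continue in this way. After a bounded number of steps the intervals are longer than all the moduli, and no exceptions remain. We carry this out in Subsection \ref{sub:construction}. In Subsection \ref{sub:pullback} we check that the pieces give sparse sets of parameters, in a form which also serves for Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Construction of the sets $X_j$}\label{sub:construction}

Fix an integer $r\ge4$. Throughout this subsection $T$ is a real number which is sufficiently large in terms of $r$. Define
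$$k_j=\lceil T^{(j+1)/r}\rceil\quad(0\le j<r),\qquad k_r=\lceil2^{r+2}T\rceil,\qquad W_j=2^{k_j}.$$
With $z=2^T$, put $F_0=\nu_z$ and $\mu_0=2/T$. For $0\le j<r$ put
$$F_{j+1}=(A_{W_j}F_j-\E F_j)^2,\qquad\mu_{j+1}=W_j^{-3/4}.$$
All the $F_j$ are nonnegative.

\begin{lemma}\label{lem:means}
We have $\E F_j\le\mu_j$ for $0\le j\le r$. Moreover $A_{W_r}F_r(u)\le2\mu_r$ for every $u\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $D_j=z^{2^{j+1}}$, $B_0=3$ and $B_{j+1}=3(B_j+1)^2$. We show by induction that $F_j\in\cF(D_j,B_j)$ and $\E F_j\le\mu_j$. For $j=0$ this follows from Theorem \ref{thm:S}, since $1/\log z\le2/T$.

Assume it for some $j<r$. As $\mu_j\le1$, Lemma \ref{lem:closure} gives $F_{j+1}\in\cF(D_{j+1},B_{j+1})$. Lemma \ref{lem:variance}(a) gives $\E F_{j+1}\le T^c/W_j$, where $c$ depends only on $r$. Since $W_j\ge2^{T^{1/r}}$, this is at most $W_j^{-3/4}$. This completes the induction.

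Finally, $W_r\ge D_r^2$ and $D_r\ge2^{2T}$. Enlarging $c$ if necessary, Lemma \ref{lem:variance}(b) gives
$$|A_{W_r}F_r-\E F_r|\le T^c/D_r\le2^{-T-1}\le W_{r-1}^{-1}\le\mu_r.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:pieces}
Let $\delta_0=4/T$ and $\delta_j=W_{j-1}^{-1/2}$ for $1\le j\le r$. There are sets $X_0,\ldots,X_r\subset\mathbb Z$ whose union contains $\cR(T)$, such that any $W_j$ consecutive integers contain at most $\delta_jW_j$ elements of $X_j$.
\end{proposition}

\begin{proof}
Put $t_0=1$ and $t_j=\mu_{j-1}^2$ for $1\le j\le r$. Let $S_j=\{u\in\mathbb Z:F_j(u)\ge t_j\}$, and define
$$X_j=S_j\setminus S_{j+1}\quad(0\le j<r),\qquad X_r=S_r.$$
The union of the $X_j$ contains $S_0$, and hence contains $\cR(T)$.

Every $u\in X_j$ satisfies $A_{W_j}F_j(u)\le2\mu_j$. For $j=r$ this is part of Lemma \ref{lem:means}. For $j<r$ we have $F_{j+1}(u)<\mu_j^2$, so $A_{W_j}F_j(u)<\E F_j+\mu_j\le2\mu_j$.

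Take $W_j$ consecutive integers which meet $X_j$, and let $u$ be the least element of $X_j$ among them. The elements of $X_j$ among them all lie in $[u,u+W_j)$, and $F_j\ge t_j$ at each one. Since $F_j\ge0$, there are at most $2\mu_jW_j/t_j$ of them.

It remains to check that $2\mu_j/t_j\le\delta_j$. For $j=0$ there is equality. For $j=1$ the left hand side is $\frac12T^2W_0^{-3/4}$, which is at most $W_0^{-1/2}$ for large $T$. For $j\ge2$ it is $2W_{j-1}^{-3/4}W_{j-2}^{3/2}$, which is at most $W_{j-1}^{-1/2}$ because $k_{j-1}/k_{j-2}\to\infty$ as $T\to\infty$.
\end{proof}

The lengths $W_j$ grow slowly enough to give the following bound for the sum in \eqref{eq:criterion}.

\begin{lemma}\label{lem:cost}
If $\eta=T^{-2/r}$ then $\sum_{j=0}^r\delta_je^{4\eta k_j}\le10/T$.
\end{lemma}

\begin{proof}
We have $4\eta k_0\le8T^{-1/r}\le\log2$, so the term $j=0$ is at most $8/T$. For $1\le j\le r$ we have $k_j\le2T^{1/r}k_{j-1}$, and therefore
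$$4\eta k_j\le8T^{-1/r}k_{j-1}\le\tfrac14k_{j-1}\log2.$$
So the $j$th term is at most $W_{j-1}^{-1/4}\le2^{-T^{1/r}/4}$. These $r$ terms sum to at most $2/T$.
\end{proof}

\subsection{Pulling back to the parameter interval}\label{sub:pullback}

Let $J$ be a dyadic interval and let $(f_n)$ be a sequence of $C^1$ functions on $J$ with positive derivatives. For $x\in J$ put
$$\cN_m(x)=\{n:2^{m-1}<f_n'(x)\le2^m\}.$$
Let $(N_m)$ be a sequence of numbers with $N_m\ge1$. We say that $(f_n)$ is \emph{regular with multiplicities $N_m$} if the following two statements hold for all large $m$ and every interval $I\subset J$ with $|I|\le2^{-m/2}$.
\begin{enumerate}[(i)]
\item The set $\cN_m(I)=\bigcup_{x\in I}\cN_m(x)$ has at most $N_m$ elements.
\item Each $n\in\cN_m(I)$ satisfies $2^{m-2}\le f_n'\le2^{m+1}$ throughout $I$.
\end{enumerate}

\begin{proposition}\label{prop:main}
For every integer $r\ge4$ and every $s\in(0,1)$ there is a $T_0=T_0(r,s)\ge1$ with the following property. Let $(f_n)$ be regular on $J$ with multiplicities $N_m$. Let $(T_m)$ be nondecreasing, with $T_m\ge T_0$, $T_{2m}\le2T_m$ and $T_m/m\to0$. Let $h_m\ge1$ satisfy
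\begin{equation}\label{eq:budget}
N_mh_m\le T_m^{1-3/r}\quad\text{for all large }m.
\end{equation}
Then there is an $m_0$ such that
$$G=\{x\in J:\dist(f_n(x),\cR(T_m))>h_m\text{ for all }m\ge m_0\text{ and all }n\in\cN_m(x)\}$$
has Hausdorff dimension at least $1-s$.
\end{proposition}

\begin{proof}
Choose $T_0$ so that Subsection \ref{sub:construction} applies to all $T\ge T_0$, and so that $T_0^{1/r}\ge1000$ and $T_0^{-2/r}\le s/4$. Put $\eta_m=T_m^{-2/r}$. If $m/2\le i\le m$ then $T_m\le T_{2i}\le2T_i$, so \eqref{eq:doubling} holds.

Let $m$ be large, and take $k_j$, $W_j$, $\delta_j$ and $X_j$ from Subsection \ref{sub:construction} with $T=T_m$. Since $T_m/m\to0$, we have $k_j\le m/2$ for all $j$. By \eqref{eq:budget} we also have $h_m\le T_m\le W_0\le W_j$. Define
$$Y_{m,j}=\{x\in J:\dist(f_n(x),X_j)\le h_m\text{ for some }n\in\cN_m(x)\}.$$

Let $I\subset J$ be a dyadic interval of level $m-k_j$, so that $|I|\le2^{-m/2}$, and let $n\in\cN_m(I)$. By (ii), the interval $f_n(I)$ has length at most $2W_j$. Its closed $h_m$-neighbourhood therefore contains at most $5W_j$ integers, and at most $5\delta_jW_j$ of these lie in $X_j$. For each such integer $u$, the set $\{x\in I:|f_n(x)-u|\le h_m\}$ is an interval of length at most $8h_m2^{-m}$, again by (ii). It meets at most $8h_m+2\le10h_m$ dyadic intervals of level $m$.

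Summing over $n\in\cN_m(I)$, we see that at most $50N_mh_m\delta_jW_j$ of the level $m$ subintervals of $I$ meet $Y_{m,j}$. A dyadic interval of level $m-k_j$ which is not contained in $J$ meets $J$ in at most one point, so at most one of its level $m$ subintervals meets $Y_{m,j}$. Since $\delta_jW_j\ge1$, the same bound holds for it. Thus $Y_{m,j}$ is $(50N_mh_m\delta_j,k_j)$-sparse at level $m$. By Lemma \ref{lem:cost} and \eqref{eq:budget},
$$\sum_{j=0}^r50N_mh_m\delta_je^{4\eta_mk_j}\le500\,T_m^{-3/r}\le\eta_m/2.$$
So Proposition \ref{prop:intersection} applies with $Y_m=\bigcup_jY_{m,j}$ once $m_0$ is large enough. The $X_j$ cover $\cR(T_m)$, so $G$ contains $J\setminus\bigcup_{m\ge m_0}Y_m$.
\end{proof}

We will use two choices of $(T_m)$. One is a constant sequence. The other is
\begin{equation}\label{eq:Tm}
T_m=\max\{T_0,m^{1-1/r}\},\qquad\text{for which }\ T_m^{1-3/r}\ge m^{1-4/r}.
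\end{equation}
Both satisfy the growth conditions of Proposition \ref{prop:main}.

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $J=[1,2]$ and $f_n(x)=x\alpha^n$ for $n\ge0$. Then $n\in\cN_m(x)$ exactly when $m=\lceil n\log_2\alpha\rceil$. The family is regular with constant multiplicity $N=1+1/\log\alpha$.

Part (a): Fix $s\in(0,1)$ and an integer $r>8/\epsilon$. Take $T_m$ as in \eqref{eq:Tm} and $h_m=m^{1-\epsilon/2}$. Then \eqref{eq:budget} holds, and Proposition \ref{prop:main} gives a set $G$ with $\hdim G\ge1-s$.

Choose $n_0$ so that for all $n\ge n_0$, with $m=\lceil n\log_2\alpha\rceil$, we have
$$m\ge m_0,\qquad\alpha^n>2^{T_m}+h_m,\qquad h_m\ge(n+1)^{1-\epsilon}.$$
Let $x\in G$ and $n\ge n_0$. A prime within distance $h_m$ of $x\alpha^n$ would exceed $2^{T_m}$, and so would belong to $\cR(T_m)$. This is impossible by the definition of $G$. Hence every $\xi\in\alpha^{n_0}G$ satisfies $\xi>2$ and
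$$\dist(\xi\alpha^n,\Pri)>(n+n_0+1)^{1-\epsilon}\ge(n+1)^{1-\epsilon}\quad\text{for all }n\ge0.$$
As $s$ was arbitrary, the set of such $\xi$ has dimension $1$. For each of them, $\fl{\xi\alpha^n}$ is at least $2$ and is not prime, so $\xi\in\mathcal C_\alpha$.

Part (b): Take $s=\epsilon$ and choose $r\ge4$ with $(1+\epsilon)(1-3/r)\ge1$. Put $C=T_0(r,s)$, $T_m=T=CN^{1+\epsilon}$ and $h_m=1$. Then \eqref{eq:budget} holds, and we obtain a set $G$ with $\hdim G\ge1-\epsilon$.

Choose $n_0$ with $n_0\log_2\alpha\ge m_0$ and $\alpha^{n_0}>z+1$. If $\xi\in\alpha^{n_0}G$ and $n\ge0$, then $\fl{\xi\alpha^n}$ is within distance $1$ of $\xi\alpha^n$, so it is not in $\cR(T)$. It therefore has a prime factor at most $2^T\le e^T=z$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We may assume that $J$ is a dyadic interval $[a,b]$ with $a>1$. We apply Proposition \ref{prop:main} to $f_n(x)=x^n$ for $n\ge1$. The only new point is that $\cN_m(x)$ now depends on $x$.

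\begin{lemma}\label{lem:powers}
The family $f_n(x)=x^n$ is regular on $J$ with constant multiplicity $N=1+3/\log_2a$.
\end{lemma}

\begin{proof}
Let $I\subset J$ be an interval with $|I|\le2^{-m/2}$, and let $n\in\cN_m(I)$. Since $f_n'\ge a^{n-1}$, we have $n-1\le m/\log_2a$. For $x,y\in I$ and large $m$ it follows that
$$\frac{f_n'(x)}{f_n'(y)}=\Big(\frac xy\Big)^{n-1}\le(1+2^{-m/2})^{m/\log_2a}\le2.$$
This gives (ii). Now fix $x\in I$. We have $f_{n+1}'(x)\ge af_n'(x)$ for every $n$, so at most $N$ of the numbers $f_n'(x)$ lie in $[2^{m-2},2^{m+1}]$. Together with (ii), this gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $x\in J$ and $n\ge1$, let $m$ be the integer with $2^{m-1}<nx^{n-1}\le2^m$. Then $n\in\cN_m(x)$ and $x^n>2^{m-1}/n$. There are constants $c_1,c_2>0$, depending only on $J$, such that $c_1n\le m\le c_2n$ for all large $n$.

Part (a): Fix $s\in(0,1)$ and an integer $r>8/\epsilon$. Take $T_m$ as in \eqref{eq:Tm} and $h_m=m^{1-\epsilon/2}$. Lemma \ref{lem:powers} and Proposition \ref{prop:main} give a set $G\subset J$ with $\hdim G\ge1-s$. If $x\in G$ and $n$ is large, then $m\ge m_0$, $x^n>2^{T_m}+h_m$ and $h_m\ge n^{1-\epsilon}$. Any prime within distance $h_m$ of $x^n$ would belong to $\cR(T_m)$, so there is none. Since $s$ was arbitrary, part (a) follows.

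Part (b): Take $r=4$, $s=\epsilon$, $h_m=1$ and $T_m=T=\max\{T_0,N^4\}$. For $x$ in the resulting set $G$ and all large $n$ we have $\fl{x^n}\notin\cR(T)$. So we can take $z=2^T$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Part (a) is a further application of Proposition \ref{prop:main}. For part (b) we choose the sequence at random.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Part (a): Let $J\subset(0,\infty)$ be a dyadic interval. The family $f_n(x)=a_nx$ is regular on $J$ with multiplicities $N_m=m^{1-\epsilon}$. Fix $s\in(0,1)$ and an integer $r>4/\epsilon$. Take $T_m$ as in \eqref{eq:Tm} and $h_m=1$, so that \eqref{eq:budget} holds. We obtain a set $G\subset J$ with $\hdim G\ge1-s$.

Let $\xi\in G$, let $n$ be large, and let $2^{m-1}<a_n\le2^m$. Then $\fl{\xi a_n}$ has a prime factor at most $2^{T_m}$, and it is greater than $2^{T_m}$ because $T_m/m\to0$. Hence it is composite. Since $s$ and $J$ were arbitrary, part (a) follows.

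Part (b): For each $m\ge1$ choose $4m$ points uniformly from $(2^{m-1},2^m]$, with all choices independent, and list all the points as $(a_n)$. Fix an integer $K\ge2$. Say that a point $a$ is \emph{good for} $\zeta$ if $\zeta a\in[p,p+\frac12]$ for some prime $p$. By the prime number theorem, a uniform point of $(2^{m-1},2^m]$ is good for $\zeta$ with probability
$$\frac{1+o(1)}{2m\log2}\qquad(m\to\infty),$$
uniformly for $\zeta\in[1/K,K]$. This is at least $1/(2m)$ for large $m$. So for large $M$ and each such $\zeta$, the probability that no $a_n\in(2^M,2^{2M}]$ is good for $\zeta$ is at most
$$\prod_{M<m\le2M}\Big(1-\frac1{2m}\Big)^{4m}\le e^{-2M}.$$

Let $\Gamma_M$ be the set of points of $[1/K,K]$ of the form $1/K+i4^{-M-1}$ with $i\in\mathbb Z$. It has at most $8K4^M$ elements, and $\sum_M4^Me^{-2M}$ converges. By the Borel--Cantelli lemma, the following holds almost surely for every $K$ and all $M$ large enough in terms of $K$: each $\zeta\in\Gamma_M$ has a good point $a_n\in(2^M,2^{2M}]$. Fix a sequence with this property.

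Given $\xi>0$, choose $K$ with $\xi\in[1/K,K]$. For large $M$ take $\zeta\in\Gamma_M$ with $0\le\xi-\zeta<4^{-M-1}$, and take $a_n\in(2^M,2^{2M}]$ good for $\zeta$. Then $\xi a_n\in[p,p+\frac34)$ for some prime $p$, so $\fl{\xi a_n}=p$. Letting $M\to\infty$ gives infinitely many such $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} G.~Alkauskas and A.~Dubickas. Prime and composite numbers as integer parts of powers. \emph{Acta Math. Hungar.}, 105:249--256, 2004.

\bibitem{BV} D.~Badziahin and S.~Velani. Multiplicatively badly approximable numbers and generalised Cantor sets. \emph{Adv. Math.}, 228:2766--2796, 2011.

\bibitem{BH} R.~C.~Baker and G.~Harman. Primes of the form $[c^p]$. \emph{Math. Z.}, 221:73--81, 1996.

\bibitem{BM} Y.~Bugeaud and N.~Moshchevitin. On fractional parts of powers of real numbers close to $1$. \emph{Math. Z.}, 271:627--637, 2012.

\bibitem{Dub} A.~Dubickas. Even and odd integral parts of powers of a real number. \emph{Glasg. Math. J.}, 48:331--336, 2006.

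\bibitem{DN} A.~Dubickas and A.~Novikas. Integer parts of powers of rational numbers. \emph{Math. Z.}, 251:635--648, 2005.

\bibitem{FS} W.~Forman and H.~N.~Shapiro. An arithmetic property of certain rational powers. \emph{Comm. Pure Appl. Math.}, 20:561--573, 1967.

\bibitem{Guy} R.~K.~Guy. \emph{Unsolved Problems in Number Theory}. Springer, third edition, 2004.

\bibitem{HIKK} S.~Hahn, D.~Ismailescu, G.~Kim and M.~Kim. Explicit algebraic numbers all whose integer parts of powers are composite. arXiv:2608.05309, 2026.

\bibitem{Har} G.~Harman. Metrical theorems on prime values of the integer parts of real sequences. \emph{Proc. London Math. Soc. (3)}, 75:481--496, 1997.

\bibitem{HS} M.~Hausman and H.~N.~Shapiro. On the mean square distribution of primitive roots of unity. \emph{Comm. Pure Appl. Math.}, 26:539--547, 1973.

\bibitem{Mah} K.~Mahler. An unsolved problem on the powers of $3/2$. \emph{J. Austral. Math. Soc.}, 8:313--321, 1968.

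\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan. On the distribution of reduced residues. \emph{Ann. of Math. (2)}, 123:311--333, 1986.

\bibitem{MVbook} H.~L.~Montgomery and R.~C.~Vaughan. \emph{Multiplicative Number Theory I: Classical Theory}. Cambridge University Press, 2007.

\bibitem{P-S} Y.~Peres and W.~Schlag. Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation. \emph{Bull. Lond. Math. Soc.}, 42:295--300, 2010.

\bibitem{Tij} R.~Tijdeman. Note on Mahler's $3/2$-problem. \emph{K. Norske Vidensk. Selsk. Skr.}, 16:1--4, 1972.

\end{thebibliography}

\end{document}
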